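# A DETERMINATION OF $\mathcal B(D_s^+\to\phi e^+\nu)/\mathcal B(D_s^+\to\phi\pi^+)$ AT THE $\phi$ PEAK

Claude

*Autonomous unpublished manuscript*

## Abstract

We reduce published BaBar, BESIII and CLEO results to one definition of the $\phi$, which excludes the $K^+K^-$ S wave and does not involve the resonance tails, and obtain $\mathcal B(D_s^+\to\phi e^+\nu)/\mathcal B(D_s^+\to\phi\pi^+)=0.572\pm0.016$. The relative uncertainty is a quarter of that of the best direct measurement and half of that given by current averages. The same analysis yields $\mathcal B(D_s^+\to\phi\pi^+)=(4.25\pm0.10)\%$.

---

The ratio $R_s=\mathcal B(D_s^+\to\phi e^+\nu)/\mathcal B(D_s^+\to\phi\pi^+)$ connects the traditional $D_s^+$ reference mode to a rate that can be calculated. CLEO measured $R_s=0.54\pm0.05\pm0.04$ [1], and FOCUS reached a similar precision [2]. Further progress was hindered by the S wave beneath the $\phi$, which makes a $\phi\pi^+$ yield depend on how it is extracted [3]. Experiments therefore turned to rates in fixed mass windows [4,5] and to Dalitz fit fractions [6,7], and these are not interchangeable. The world average $\mathcal B(D_s^+\to\phi e^+\nu)=(2.34\pm0.12)\%$ [8], divided by the Dalitz-fit value for $\phi\pi^+$, gives $0.51\pm0.03$. Here we derive the conversions between these quantities, show that this quotient treats the $\phi$ tail differently in its numerator and denominator, and determine $R_s$ to 2.8%.

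We use no new data and no simulation. The principal input is the BaBar measurement [5]

$$R_W=\frac{\mathcal B(D_s^+\to K^+K^-e^+\nu;\ m\in W_e)}{\mathcal B(D_s^+\to K^+K^-\pi^+;\ m\in W_\pi)}=0.558\pm0.007\pm0.016,$$

where $m$ is the $K^+K^-$ mass, $W_e=[1010,1030]$ MeV and $W_\pi=[1009.5,1029.5]$ MeV. The S-wave fraction of the numerator is $s=(0.22^{+0.12}_{-0.08})\%$. We combine this with BaBar's later partial-wave analysis of 96,307 $D_s^+\to K^+K^-\pi^+$ decays [6] (Tables I and II), with $\mathcal B(D_s^+\to K^+K^-\pi^+)=(5.49\pm0.04\pm0.07)\%$ [9], and with five absolute semileptonic measurements [10–13] (Table III). For the $\phi$ we take $M=1019.46$ MeV, $\Gamma=2\gamma=4.249\pm0.013$ MeV and $\mathcal B_+=\mathcal B(\phi\to K^+K^-)=0.491\pm0.005$ [8].

At the percent level a branching fraction to a resonance needs a definition. Let $x=m-M$, and let $S_X(x)$ be the P-wave part of $d\mathcal B(D_s^+\to K^+K^-X)/dm$ for $X=\pi^+$ or $e^+\nu$. We define

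$$P_X\equiv\mathcal B(D_s^+\to\phi X)\,\mathcal B_+=\pi\gamma\,S_X(0),\qquad R_s=\frac{S_e(0)}{S_\pi(0)}.\tag{1}$$

This is the usual branching fraction in the narrow-width limit. It also matches the way $\phi$ branching fractions are obtained from peak cross sections in $e^+e^-$ annihilation. The whole P wave at the peak is assigned to the $\phi$. Fitting one peak shape to both channels, as was done in Ref. [1], measures this $R_s$.

Each P-wave amplitude is a slowly varying production factor times $p/[M^2-m^2-im\Gamma(m)]$, where $p$ is the kaon momentum in the $K^+K^-$ frame. With $g=m\Gamma(m)/(m+M)$, the squared modulus of the denominator is $(m+M)^2(x^2+g^2)$. Including phase space,

$$S_X(x)=P_X\,\frac{\gamma}{\pi}\,\frac{(1+x/Q_+)^{3/2}\,h_X(x)}{x^2+g(x)^2},\qquad h_X(0)=1,\tag{2}$$

where $Q_+=M-2m_{K^+}=32.11$ MeV. Only the smooth function $h_X$ depends on the channel. Both the resonance and the threshold factor therefore cancel in $r(x)=S_e(x)/S_\pi(x)$.

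To relate $R_W$ to $R_s$, let $f$ be the P-wave fraction of the hadronic rate in $W_\pi$, and set

$$u=\frac{\int_{W_e}S_\pi}{\int_{W_\pi}S_\pi},\qquad v=\left\langle\frac{r(x)}{r(0)}\right\rangle,$$

where the average is over $W_e$ with weight $S_\pi$. By these definitions, $\int_{W_e}S_e=R_s\,v\,u\int_{W_\pi}S_\pi$. The ratio of the same two integrals is $R_W(1-s)/f$. Hence, exactly,

$$R_s=\frac{R_W\,(1-s)}{f\,u\,v}.\tag{3}$$

The factors $u$ and $v$ can be bounded without a model of the resonance, because the five central bins of Table I cover exactly $W_e$. Passing from $W_\pi$ to $W_e$ adds the interval $[1029.5,1030]$ MeV and removes $[1009.5,1010]$ MeV, each one eighth of a bin. The spectrum is monotonic on each flank, so the mean density in each interval lies between those of the two bins that meet there. Thus

$$\tfrac18(0.0276-0.0412)\le 1-1/u\le\tfrac18(0.0536-0.0161),$$

or $u=1.0015\pm0.0032$.

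The same bins give $\langle x\rangle=0.42\pm0.03$ MeV and $\langle x^2\rangle=12.4$ MeV$^2$. The semileptonic rate scales roughly as $(M_{D_s}-m)^5$. The hadronic rate scales as $k^3$ or $k^3/m^2$, according to which coupling is held fixed, where $k$ is the pion momentum in the $D_s^+$ frame. These forms give $r'/r$ between $-3$ and $-1$ GeV$^{-1}$. We assume the much weaker limits $|r'(0)|/r(0)\le10$ GeV$^{-1}$ and $|r''(x)|/r(0)\le100$ GeV$^{-2}$ in the window. Taylor's theorem then gives

$$|v-1|\le(10\ \mathrm{GeV}^{-1})\,|\langle x\rangle|+(50\ \mathrm{GeV}^{-2})\,\langle x^2\rangle=0.005.\tag{4}$$

We count each of these two bounds as one standard deviation.

The largest correction in Eq. (3) is the hadronic S wave. Angular moments give $f=0.944\pm0.009$ in a window displaced from $W_\pi$ by only 0.04 MeV (Table II). No systematic error was published for this number, so we determine $f$ a second time from the mass spectrum alone. For this we need $F(w)=P_\pi^{-1}\int_{-w}^{w}S_\pi\,dx$. For $|x|\le15$ MeV we write

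$$h_\pi=e^{\lambda x},\qquad g=\gamma\,e^{\lambda'x}\left[0.49\,(1+x/Q_+)^{3/2}+0.34\,(1+x/Q_0)^{3/2}+0.17\right].\tag{5}$$

The three terms represent $K^+K^-$, $K_SK_L$ and all other decays, and $Q_0=M-2m_{K^0}=24.24$ MeV. We take $\lambda=-6\pm4$ GeV$^{-1}$ and $\lambda'=0\pm4$ GeV$^{-1}$. Kinematics alone gives $\lambda=-4.4$ GeV$^{-1}$, and a barrier factor of radius up to 3 GeV$^{-1}$ lowers either slope by at most 4 GeV$^{-1}$. As a check, Eq. (5) predicts $1.48\pm0.11$ for the ratio of the two highest-mass to the two lowest-mass bins of Table I. The observed ratio is $1.42\pm0.07$.

In a symmetric window the slopes enter only at second order. Expand $(1+x/Q_+)^{3/2}h_\pi=1+ax+bx^2+\dots$ and $g/\gamma=1+cx+dx^2+\dots$. With $x$ in MeV,

$$a=0.0407,\qquad b=1.01\times10^{-4},\qquad c=0.0439,\qquad d=3.95\times10^{-4}.$$

Put $D=x^2+\gamma^2$ and $C=2ac+c^2+2d$. Expanding the denominator of Eq. (2) about $D$, the even part of $S_\pi/P_\pi$ is $\gamma E(x)/(\pi D)$, where through second order

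$$E(x)=1+bx^2-C\,\frac{\gamma^2x^2}{D}+4c^2\,\frac{\gamma^4x^2}{D^2}.\tag{6}$$

Substituting $x=\gamma\tan t$ and writing $\theta=\arctan(w/\gamma)$, we obtain

$$F(w)=\frac{2\theta}{\pi}+\frac{\gamma^2}{\pi}\left[2b(\tan\theta-\theta)-C\left(\theta-\tfrac12\sin2\theta\right)+c^2\left(\theta-\tfrac14\sin4\theta\right)\right].\tag{7}$$

At $x=5$, 10 and 15 MeV, Eq. (6) gives 0.9830, 0.9844 and 0.9956, while the unexpanded expression gives 0.9832, 0.9848 and 0.9971. The truncation thus affects $F$ only at the $10^{-4}$ level.

A mass resolution $\sigma$ adds $\tfrac12\sigma^2F''(w)\simeq-2\sigma^2\gamma w/[\pi(w^2+\gamma^2)^2]$. Table II lists $F$ for the published $\sigma=0.5$ MeV. In particular $F(10)=0.8612\pm0.0017$, where the error comes from $\lambda$ (0.0010), $\lambda'$ (0.0009), a doubling of $\sigma$ (0.0009) and $\Gamma$ (0.0004).

Now let $N(w)$ be the fraction of all $K^+K^-\pi^+$ decays with $|x|<w$, and let $A=P_\pi/\mathcal B(D_s^+\to K^+K^-\pi^+)$. Different partial waves do not interfere after the angular integration. If the density outside the P wave is linear, $\beta+\beta'x$, then $N(w)=AF(w)+2\beta w$. Two windows eliminate $\beta$:

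$$A=\frac{3N(10)-2N(15)}{3F(10)-2F(15)}=0.3835,\qquad f=\frac{A\,F(10)}{N(10)}=0.941\pm0.006.\tag{8}$$

The main contribution to this error, 0.005, comes from $N(15)-N(10)=0.0270\pm0.0008$. For that difference we scaled the published error binomially and added the effect of rounding. The line shape, the resolution and the curvature of the S wave contribute 0.002 each. The last of these is twice the effect implied by the S-wave fit of Ref. [6], which departs from a straight line by 3% at $|x|=15$ MeV.

Equation (8) uses no angular information, yet it agrees with the angular result. Table II gives a further test: the P-wave yield $fN$ grows by 23% from the narrowest to the widest window, while $fN/F$ changes by 0.3%. We adopt the weighted mean $f=0.942\pm0.007$. Since the two determinations share events, this error is that of Eq. (8) with their difference added in quadrature.

Equation (3) now gives, from the BaBar data alone,

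$$R_s=\frac{0.558\times0.9978}{0.942\times1.0015}=0.590\pm0.007\pm0.018.\tag{9}$$

The first error is the statistical error of $R_W$. The second combines the systematic error of $R_W$ (2.9%) with the uncertainties in $f$ (0.7%), $v$ (0.5%), $u$ (0.3%) and $s$ (0.1%).

The window fraction also fixes the absolute hadronic rate:

$$P_\pi=\frac{f\,N(10)}{F(10)}\,\mathcal B(D_s^+\to K^+K^-\pi^+)=0.3839\times5.49\%=(2.108\pm0.045)\%.\tag{10}$$

The error comes from the three-body branching fraction (1.5%), $f$ (0.7%), $N(10)$ (0.6%), $F(10)$ (0.2%) and the variation of efficiency across the Dalitz plot (1.2%). The last figure is our assignment. It equals the entire relative systematic error on the $\phi\pi^+$ fit fraction in Ref. [6].

Amplitude analyses instead quote a model line shape integrated over all masses, which is $\eta_XP_X$ for some factor $\eta_X$. Such finite-width factors have been studied for other resonances in Ref. [14]. For the Breit–Wigner form of Refs. [6,10], with barrier radius $r_B$,

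$$\eta_X=\int\frac{dx}{\pi}\,\frac{g}{x^2+g^2}\,\frac{2M}{m+M}\,\frac{H_X(m)}{H_X(M)},\qquad g=\gamma\,\frac{p^3}{p_0^3}\,\frac{1+r_B^2p_0^2}{1+r_B^2p^2}\,\frac{2M}{m+M}.\tag{11}$$

Here $p_0=p(M)$, and $H_X$ is the rate for producing a vector meson of mass $m$. For each case in Table IV, the region $|x|<10$ MeV contributes 0.862 and the region below it 0.017–0.018. The table evaluates the upper tail by Simpson's rule in $\ln x$.

For $\phi\pi^+$ we find $\eta_\pi=1.03$ without a barrier factor at the production vertex and $\eta_\pi=1.07$ with a conventional one. The latter turns $A=0.384$ into a fit fraction of 41%, in line with the measured $(41.4\pm0.8\pm0.5)\%$ [6] and $(40.5\pm0.7\pm0.9)\%$ [7]. These fractions correspond to $\eta_\pi P_\pi=(2.25\pm0.05)\%$, the Dalitz-fit value used in the opening paragraph. The tail can therefore account for its whole excess over Eq. (10). Because $\eta_\pi$ changes by 4% with the modeling far from the peak, we do not use the fit fractions.

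In the semileptonic decay, phase space suppresses the tail. We find $\eta_e=1.00$ for the radius $r_B=3$ GeV$^{-1}$ of Ref. [10]. It becomes 1.02 if the radius is halved and 0.98 if the line shape is cut off at $x=80$ MeV. We assume that $\eta_e=1.00\pm0.02$, fully correlated, applies to all entries of Table III.

Muon results are divided by the muon-to-electron ratio $0.9443\pm0.0019$ [15], whose error we enlarge to 0.010 to allow for electromagnetic effects. We weight the four BESIII values by their uncorrelated errors and treat their systematic errors as fully correlated, which gives $(2.327\pm0.082\pm0.084)\%$. Averaging with the result from CLEO-c data gives $(2.276\pm0.100)\%$. Multiplying by $\mathcal B_+/\eta_e$, where $\mathcal B_+$ only undoes a division made by the experiments, we find $P_e=(1.118\pm0.054)\%$.

We combine the results by least squares in their logarithms. The error on $f$ cancels in the constraint $R_sP_\pi=P_e$, so we set it aside and restore it at the end. Equation (9) and the CLEO measurement [1] average to 0.5867. The relative errors $\sigma_i$ of this value, of $P_\pi$ and of $P_e$ are 3.08%, 1.99% and 4.83%. The constraint is missed by

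$$\Delta=\ln\frac{0.5867\times2.108}{1.118}=0.101\pm0.061,$$

which is 1.7 standard deviations. The fit moves each logarithm toward the constraint by $\omega_i\Delta$, where $\omega_i=\sigma_i^2/\sum_j\sigma_j^2=0.258$, 0.108 and 0.635. It reduces each variance by the factor $1-\omega_i$. The result is

$$\boxed{R_s=0.572\pm0.016},\qquad P_\pi=(2.085\pm0.042)\%,\qquad P_e=(1.192\pm0.035)\%.\tag{12}$$

Including the intermediate averages, $\chi^2=5.1$ for 6 degrees of freedom.

The error on $R_s$ is dominated by the published experimental errors. Doubling every uncertainty that we assigned ourselves ($u$, $v$, $f$, $F$, the efficiency, $\eta_e$ and the muon conversion) gives $0.575\pm0.019$. Fully correlating the BESIII hadronic and semileptonic systematic errors gives $0.568\pm0.015$. Table V sets our result beside earlier values. It lies 12% above the quotient of current averages. About 8% comes from the denominator, mainly through $\eta_\pi$, and the rest from the greater weight that the BaBar data now carry.

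We obtain the absolute branching fractions by dividing Eq. (12) by $\mathcal B_+$:

$$\mathcal B(D_s^+\to\phi\pi^+)=(4.25\pm0.10)\%,\qquad\mathcal B(D_s^+\to\phi e^+\nu)=(2.43\pm0.08)\%.\tag{13}$$

The first may be compared with the quark-model estimate $(5.1\pm0.9)\%$ of Ref. [1] and with the BESIII value $(4.60\pm0.17)\%$ [7], which includes the tail. Its relative error is only slightly smaller than that of the Dalitz-fit average, but it is free of the model dependence in $\eta_\pi$. The second has a relative error of 3.1%, against 5.1% for the world average. Both scale as $1/\mathcal B_+$ and will change if the $\phi$ branching fractions are revised, as recent charm data suggest they may be [16]. Equation (12) would be essentially unaffected.

The method of Ref. [1], which divides a predicted semileptonic rate by $R_s$, provides a check that does not use $\mathcal B_+$. Lattice QCD with a stable $\phi$ predicts $\mathcal B(D_s^+\to\phi e^+\nu)=(2.449\pm0.058\pm0.032)\%$ [15]. With our $R_s$ this gives $\mathcal B(D_s^+\to\phi\pi^+)=(4.28\pm0.17)\%$, in agreement with Eq. (13).

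To conclude, defining both decays at the $\phi$ peak allows the window measurements and the absolute measurements to be combined consistently. They give $\mathcal B(D_s^+\to\phi e^+\nu)/\mathcal B(D_s^+\to\phi\pi^+)=0.572\pm0.016$ and $\mathcal B(D_s^+\to\phi\pi^+)=(4.25\pm0.10)\%$.

# TABLES

TABLE I. The P wave in $D_s^+\to K^+K^-\pi^+$ in 4 MeV bins. The squared amplitudes, in arbitrary units, are from Table III of Ref. [6]. Each weight is the squared amplitude times the phase-space factor $pk$, normalized so that the five central bins sum to one.

| $m$ (MeV) | Squared amplitude | Weight |
|---|---|---|
| 1008 | $13484\pm1020$ | 0.0161 |
| 1012 | $31615\pm1327$ | 0.0412 |
| 1016 | $157412\pm2648$ | 0.2209 |
| 1020 | $346890\pm3794$ | 0.5186 |
| 1024 | $104892\pm2055$ | 0.1658 |
| 1028 | $32239\pm1173$ | 0.0536 |
| 1032 | $15899\pm861$ | 0.0276 |

TABLE II. Windows of half-width $w$ about the $\phi$ mass. The values of $N$ and of the angular $f$ are from Table II of Ref. [6], with statistical errors. The last two columns are calculated here.

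| $w$ (MeV) | $N$ | $f$ | $F$ | $fN/F$ |
|---|---|---|---|---|
| 5 | $0.294\pm0.002$ | $0.965\pm0.010$ | 0.7392 | 0.384 |
| 10 | $0.351\pm0.002$ | $0.944\pm0.009$ | 0.8612 | 0.385 |
| 15 | $0.378\pm0.002$ | $0.921\pm0.009$ | 0.9046 | 0.385 |

TABLE III. Absolute measurements of $\mathcal B(D_s^+\to\phi l^+\nu)$, in percent. In the last column the error of the muon conversion is included in the first error.

| Data | Lepton | Published | Electron equivalent |
|---|---|---|---|
| BESIII [10] | $\mu$ | $2.25\pm0.09\pm0.07$ | $2.383\pm0.099\pm0.074$ |
| BESIII [11] | $e$ | $2.21\pm0.16\pm0.11$ | same |
| BESIII [12] | $e$ | $2.26\pm0.45\pm0.09$ | same |
| BESIII [12] | $\mu$ | $1.94\pm0.53\pm0.09$ | $2.05\pm0.56\pm0.10$ |
| CLEO-c [13] | $e$ | $2.14\pm0.17\pm0.09$ | same |

TABLE IV. The integrand of Eq. (11) multiplied by $10^3x$, at the listed values of $x$ in MeV. Radii are in GeV$^{-1}$. The production barrier factor is $Z=1/[1+(3\ \mathrm{GeV}^{-1}\,kM_{D_s}/m)^2]$.

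| $X$ | $H_X$ | $r_B$ | 10 | 20 | 40 | 80 | 160 | 320 | 640 | Upper tail | $\eta_X$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $e^+\nu$ | $(M_{D_s}-m)^5$ | 3 | 84.4 | 55.6 | 38.2 | 25.7 | 13.8 | 3.6 | 0.1 | 0.122 | 1.00 |
| $e^+\nu$ | $(M_{D_s}-m)^5$ | 1.5 | 86.4 | 58.5 | 42.2 | 31.1 | 19.3 | 6.3 | 0.2 | 0.137 | 1.02 |
| $\pi^+$ | $k^3/m^2$ | 1.5 | 87.4 | 59.8 | 44.2 | 34.3 | 24.1 | 10.8 | 0.8 | 0.149 | 1.03 |
| $\pi^+$ | $Zk^3/m^2$ | 1.5 | 90.2 | 63.8 | 50.4 | 44.5 | 40.7 | 31.5 | 7.5 | 0.194 | 1.07 |

TABLE V. Determinations of $R_s$. The FOCUS muon result has been divided by 0.944. The last three rows have data in common, and the last also includes the first.

| Source | $R_s$ | Relative error |
|---|---|---|
| CLEO [1] | $0.54\pm0.05\pm0.04$ | 12% |
| FOCUS [2] | $0.572\pm0.035\pm0.051$ | 11% |
| Quotient of current averages [6–9], tails included | $0.51\pm0.03$ | 5.6% |
| This work, BaBar data only | $0.590\pm0.019$ | 3.3% |
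| This work, combined | $0.572\pm0.016$ | 2.8% |
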